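\documentclass[12pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[centering,width=6in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\nuA}{\widehat{\nu_{\A}}}

\title[The most uncertain exponent: a short proof]{A short proof of the criterion for the most uncertain exponent of discrete Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lai and Shi proved that the fractal uncertainty principle for two discrete Cantor sets has the largest possible exponent exactly when their alphabets form a distributed spectral pair. We give a short and elementary proof of their theorem. The main step is a reverse form of submultiplicativity, which shows that the uncertainty principle always holds at its critical exponent, with an absolute constant.
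\end{abstract}

\maketitle

\section{Introduction}

A {\bf fractal uncertainty principle} (FUP) limits how much of a function and of its Fourier transform can be concentrated near fractal sets. The survey \cite{Dyatlov} describes the subject and its role in quantum chaos. This note concerns the discrete model of Dyatlov and Jin \cite{DJ}, which we now recall.

Let $\A,\B\subset\{0,1,\dots,M-1\}$ be two alphabets of the same size $N$, with $1<N<M$. In particular $M\ge3$. Put $\delta=\log N/\log M$. The {\bf discrete Cantor sets} of order $k\ge1$ are
$$
\A_k=\A+M\A+\cdots+M^{k-1}\A,\qquad \B_k=\B+M\B+\cdots+M^{k-1}\B.
$$
They select a submatrix of the unitary Fourier matrix ${\mathcal F}_{M^k}$, and we are interested in its operator norm on $\ell^2$:
$$
H_k=M^{-k/2}\left(e^{-2\pi i ab/M^k}\right)_{a\in\A_k,\,b\in\B_k},\qquad
r_k=\|H_k\|=\|{\bf 1}_{\A_k}{\mathcal F}_{M^k}{\bf 1}_{\B_k}\|.
$$
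The {\bf uncertain exponent} is
\begin{equation}\label{eq-beta}
\beta=\beta(M,\A,\B)=\sup\left\{\gamma\in\R:\ r_k=O(M^{-k\gamma})\ \text{as } k\to\infty\right\}.
\end{equation}
This agrees with the limit $-\lim_{k}\log r_k/(k\log M)$ used in \cite{DJ}, and with the largest admissible exponent used in \cite{LS}. We do not assume that the supremum is attained. The FUP of Dyatlov and Jin is the inequality $\beta>\max(0,\frac12-\delta)$. See \cite{Hu,Kangabire} for alphabets where the gain is very small, and \cite{EH} for random alphabets.

\subsection{The most uncertain exponent}
Every column of $H_k$ has length $(N/M)^{k/2}=M^{-k(1-\delta)/2}$, and therefore
$$
\beta\le\frac{1-\delta}{2}.
$$
To describe the case of equality, write
$$
\nuA(x)=\frac1N\sum_{a\in\A}e^{-2\pi i ax}.
$$
Equality holds when $(\A,\B)$ is a {\bf spectral pair} in $\Z_M$, that is, when $\nuA(\frac{b-b'}{M})=0$ for all distinct $b,b'\in\B$. In the other direction, Dyatlov and Jin showed that equality forces $\nuA(\frac{b-b'}{M})\,\nuA(\frac{b-b'}{M^2})=0$ for all such $b,b'$; see \cite[Proposition 3.16]{DJ} and \cite[Proposition 1.3]{LS}. Lai and Shi observed that neither condition characterizes equality, and they found the one that does.

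\begin{theorem}[{Lai and Shi \cite[Theorem 1.4]{LS}}]\label{thm-main}
For alphabets $\A,\B\subset\{0,1,\dots,M-1\}$ as above, the following are equivalent.
\begin{enumerate}
\item $\beta(M,\A,\B)=\frac{1-\delta}{2}$.
\item Whenever $b_1,b_1',b_2,b_2'\in\B$ and $b_1\ne b_1'$,
\begin{equation}\label{eq-dsp}
\nuA\left(\frac{b_1-b_1'}{M}\right)\,\nuA\left(\frac{b_1-b_1'}{M^2}+\frac{b_2-b_2'}{M}\right)=0.
\end{equation}
\end{enumerate}
\end{theorem}

Following \cite{LS}, a pair satisfying (2) is called a {\bf distributed spectral pair}.

\subsection{Main results}
Our purpose is to give a simpler proof of Theorem \ref{thm-main}. The difficulty lies in $(1)\Rightarrow(2)$. On its face, (1) says only that the normalized norms $M^{k(1-\delta)/2}r_k$ grow subexponentially, so one has to produce exponential growth from a single failure of \eqref{eq-dsp}. The only earlier proof we know, that of \cite{LS}, does this by developing the argument of \cite{DJ}. It passes to the self-similar measure, estimates its Fourier transform on a family of sparse digit strings, counts the strings, and applies Stirling's formula. It also needs Obrechkoff's theorem on the zeros of polynomials with nonnegative coefficients.

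We show instead that the normalized norms can never be both subexponential and unbounded.

\begin{proposition}\label{prop-endpoint}
For all alphabets $\A,\B\subset\{0,1,\dots,M-1\}$ as above and all $k\ge1$,
$$
r_k^2\le e^{2\pi}r_{2k}\qquad\text{and}\qquad r_k\le e^{2\pi}M^{-k\beta}.
$$
\end{proposition}

In particular, the supremum in \eqref{eq-beta} is always attained. For Theorem \ref{thm-main} it now suffices to produce unbounded growth, and changing one pair of digits at a time does that. This removes the limiting measure, the perturbation estimate, the counting and Stirling's formula. Obrechkoff's theorem is replaced by the fact that the cosine decreases on $[0,\pi]$.

\subsection{Overview of the paper}
Section \ref{sec-proof} proves Theorem \ref{thm-main} and Proposition \ref{prop-endpoint}, without using any result from the literature. Section \ref{sec-discussion} contains two remarks that are not needed for the proof.

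Several ingredients are borrowed. The proof of sufficiency is the block decomposition of \cite{LS}, written without induction. Testing on strings with few altered digits goes back to \cite{DJ}. The idea of finishing by counting the zeros of $\nuA$ near the origin comes from \cite[Lemma 2.2]{LS}. In Proposition \ref{prop-endpoint}, the splitting of the phase is the Cooley--Tukey identity \cite{CT}, which also underlies the inequality $r_{k+l}\le r_kr_l$ of \cite{DJ}. Removing a bounded phase by a power series is a classical device from nonharmonic Fourier series \cite{DE,DS}. We have not seen Proposition \ref{prop-endpoint} stated before. Tensor power approximations in this setting are, however, also explored in Hu's thesis \cite{Hu}, whose full text we have not consulted.

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

As in \cite[Theorem 2.1]{LS}, one direction holds for more general digits. The definitions above make sense for any two sets of $N$ integers, each consisting of distinct residues modulo $M$, and we prove the following form of the theorem.

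\begin{theorem}\label{thm-split}
Let $\A,\B\subset\Z$ each consist of $N$ distinct residues modulo $M$, where $1<N<M$.
\begin{enumerate}
\item If $(\A,\B)$ is a distributed spectral pair, then $\beta=\frac{1-\delta}{2}$.
\item If $\A,\B\subset\{0,1,\dots,M-1\}$ and $\beta=\frac{1-\delta}{2}$, then $(\A,\B)$ is a distributed spectral pair.
\end{enumerate}
\end{theorem}

Let $U_k=M^{k(1-\delta)/2}H_k$, so that the columns of $U_k$ are unit vectors. The inner product of the columns $b$ and $b'$ is $\varphi_k(b-b')$, where
\begin{equation}\label{eq-phi}
\varphi_k(x)=\frac1{N^k}\sum_{a\in\A_k}e^{-2\pi i ax/M^k}=\prod_{j=1}^k\nuA\left(\frac{x}{M^j}\right).
\end{equation}
The function $\varphi_k$ has period $M^k$ and satisfies $|\varphi_k|\le\varphi_k(0)=1$. The product formula gives
\begin{equation}\label{eq-cocycle}
\varphi_{k+l}(x)=\varphi_k(x)\,\varphi_l(x/M^k).
\end{equation}

\subsection{Proof of Theorem \ref{thm-split}(1)}\label{sec-suff}
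Let $b=\sum_{j=1}^k b_jM^{j-1}$ and $b'=\sum_{j=1}^k b_j'M^{j-1}$ be elements of $\B_k$, and suppose that their digits first differ at an index $j<k$. Since $\nuA$ has period $1$, the factors of $\varphi_k(b-b')$ with indices $j$ and $j+1$ are
$$
\nuA\left(\frac{b_j-b_j'}{M}\right)\qquad\text{and}\qquad\nuA\left(\frac{b_j-b_j'}{M^2}+\frac{b_{j+1}-b_{j+1}'}{M}\right).
$$
Their product is zero by \eqref{eq-dsp}. Thus, when the columns are grouped by their first $k-1$ digits, $U_k^*U_k$ is block diagonal with $N\times N$ blocks. Its entries have modulus at most $1$, so $1\le\|U_k\|^2\le N$ for every $k$. Hence $\beta=\frac{1-\delta}2$. \qed

\subsection{Proof of Theorem \ref{thm-split}(2)}
In this subsection $\A,\B\subset\{0,1,\dots,M-1\}$.

\subsubsection{\bf Doubling the scale}
We begin with the bound at the critical exponent.

\begin{proof}[Proof of Proposition \ref{prop-endpoint}]
Put $K=M^k$. Label the rows of $H_{2k}$ by $(a,a')\in\A_k\times\A_k$ and its columns by $(b,b')\in\B_k\times\B_k$, through the bijections $(a,a')\mapsto a+Ka'$ and $(b,b')\mapsto Kb+b'$. Since
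$$
\frac{(a+Ka')(Kb+b')}{K^2}\equiv\frac{ab}{K}+\frac{a'b'}{K}+\frac aK\cdot\frac{b'}K\pmod 1,
$$
each entry of $H_k\otimes H_k$ equals the corresponding entry of $H_{2k}$ multiplied by $e^{2\pi i(a/K)(b'/K)}$. Let $S$ be the diagonal matrix that multiplies the row $(a,a')$ by $a/K$, and let $T$ be the one that multiplies the column $(b,b')$ by $b'/K$. Expanding the exponential, we obtain
$$
H_k\otimes H_k=\sum_{m=0}^\infty\frac{(2\pi i)^m}{m!}\,S^mH_{2k}T^m.
$$
We have $\|S\|,\|T\|\le1$ and $\|H_k\otimes H_k\|=r_k^2$. Therefore $r_k^2\le e^{2\pi}r_{2k}$.

Equivalently, $(e^{-2\pi}r_k)^2\le e^{-2\pi}r_{2k}$. For any $\gamma<\beta$, iteration gives
$$
(e^{-2\pi}r_k)^{2^n}\le e^{-2\pi}r_{2^nk}\le C_\gamma M^{-2^nk\gamma},
$$
with $C_\gamma$ independent of $n$. Take $2^n$-th roots, let $n\to\infty$, and then let $\gamma\to\beta$.
\end{proof}

\subsubsection{\bf Zeros near the origin}

\begin{lemma}\label{lem-cos}
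Let $k\ge1$.
\begin{enumerate}
\item[(i)] If $|x|\le\frac13$, then $|\varphi_k(x)|\ge\frac12$.
\item[(ii)] If $x,y\in[-1,1]$ are zeros of $\varphi_k$, then $|x|=|y|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the even function
$$
g(x)=\operatorname{Re}\left(e^{\pi i x}\varphi_k(x)\right)=\frac1{N^k}\sum_{a\in\A_k}\cos(\pi t_ax),\qquad t_a=\left|1-\frac{2a}{M^k}\right|\in[0,1].
$$
For $|x|\le\frac13$, every term is at least $\cos\frac\pi3=\frac12$, which proves (i). Since $N>1$, some $t_a$ is nonzero. Hence $g$ is strictly decreasing on $[0,1]$ and has at most one zero there, which proves (ii).
\end{proof}

\subsubsection{\bf Completion of the proof}\label{sec-completion}
Assume that $\beta=\frac{1-\delta}{2}$. By Proposition \ref{prop-endpoint}, $\|U_k\|\le e^{2\pi}$ for all $k$. We first claim that
\begin{equation}\label{eq-vanish}
\varphi_3(\xi)=0\qquad\text{for every nonzero }\xi\in\B_2-\B_2.
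\end{equation}
Write $\xi=c-c'$ with $c,c'\in\B_2$. For $n\ge2$, let $w=c'(1+M^2+\cdots+M^{2n-2})\in\B_{2n}$. Replacing one copy of $c'$ by $c$ gives the distinct elements $w+M^{2j}\xi$ of $\B_{2n}$, for $0\le j\le n-2$. Since $\xi$ is an integer, \eqref{eq-cocycle} shows that the inner product of the column $w+M^{2j}\xi$ with the column $w$ is
$$
\varphi_{2n}(M^{2j}\xi)=\varphi_{2n-2j}(\xi)=\varphi_3(\xi)\,\varphi_{2n-2j-3}(\xi/M^3).
$$
The last factor has modulus at least $\frac12$ by Lemma \ref{lem-cos}(i), because $|\xi|/M^3<1/M\le\frac13$. Applying $U_{2n}^*$ to the column $w$, which is a unit vector, we get
\begin{equation}\label{eq-linear}
\frac{n-1}{4}\,|\varphi_3(\xi)|^2\le\|U_{2n}\|^2.
\end{equation}
The right side is bounded as $n\to\infty$, and \eqref{eq-vanish} follows.

It remains to deduce \eqref{eq-dsp} from \eqref{eq-vanish}. Write $\varphi=\varphi_1$, so that
$$
\varphi(x)=\nuA(x/M),\qquad \varphi_3(x)=\varphi(x)\,\varphi(x/M)\,\varphi(x/M^2).
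$$
Given $b_1,b_1',b_2,b_2'\in\B$ with $b_1\ne b_1'$, put
$$
d=b_1-b_1',\qquad \xi=d+M(b_2-b_2').
$$
Both numbers lie in $\B_2-\B_2$, and neither is divisible by $M$. Equation \eqref{eq-dsp} reads $\varphi(d)\,\varphi(\xi/M)=0$, so we may assume that $\varphi(d)\ne0$.

Apply \eqref{eq-vanish} to $d$. Since $\varphi(d/M^2)\ne0$ by Lemma \ref{lem-cos}(i), we find that $\varphi(d/M)=0$. The points $d/M$ and $\xi/M^2$ lie in $[-1,1]$, and their absolute values differ because $M\nmid\xi$. Hence $\varphi(\xi/M^2)\ne0$ by Lemma \ref{lem-cos}(ii). Also $\varphi(\xi)=\varphi(d)\ne0$ by periodicity. Applying \eqref{eq-vanish} to $\xi$ now gives $\varphi(\xi/M)=0$, as required. \qed

\section{Discussions}\label{sec-discussion}

\subsection{The size of the gap}
The proof also bounds the loss in the exponent when $(\A,\B)$ is not a distributed spectral pair. Let $\A,\B\subset\{0,1,\dots,M-1\}$ be such a pair. By the second half of \S\ref{sec-completion}, the number
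$$
\eta=\max\{|\varphi_3(\xi)|:\ 0\ne\xi\in\B_2-\B_2\}
$$
is positive. Put $\varepsilon=\frac{1-\delta}{2}-\beta$. The derivation of \eqref{eq-linear} did not use the value of $\beta$, so Proposition \ref{prop-endpoint} gives $(n-1)\eta^2/4\le e^{4\pi}M^{4n\varepsilon}$ for all $n\ge2$. Choose $n=1+\lceil4e^{4\pi+1}\eta^{-2}\rceil\le5e^{4\pi+1}\eta^{-2}$. Then $M^{4n\varepsilon}\ge e$, and therefore
$$
\beta\le\frac{1-\delta}{2}-\frac{\eta^2}{20\,e^{4\pi+1}\log M}.
$$

\subsection{Larger digits}
The restriction on the digits in Theorem \ref{thm-split}(2) cannot be dropped. To see this, we add one level to the product-form construction recorded in \cite[Example 5.2]{LS}.

\begin{example}
Let $M=24$, $\A=\{0,1,128,129\}$ and $\B=\{0,54,108,162\}$. Each alphabet consists of distinct residues modulo $24$, and
$$
\nuA(x)=\tfrac14\left(1+e^{-2\pi i x}\right)\left(1+e^{-2\pi i\cdot128x}\right).
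$$
Neither $\nuA(54/M)$ nor $\nuA(54/M^2)$ vanishes, so \eqref{eq-dsp} fails. Now let $\xi=d_1+Md_2+M^2d_3$ with $d_1,d_2,d_3\in\B-\B$ and $d_1\ne0$. If $d_1=\pm108$, then $\xi/M\in\frac12+\Z$. Otherwise $128\,\xi/M^3=\xi/108\in\frac12+\Z$. In both cases $\varphi_3(\xi)=0$. As in \S\ref{sec-suff}, it follows that $U_k^*U_k$ is block diagonal for $k\ge2$, now with $N^2\times N^2$ blocks. Hence $\beta=\frac{1-\delta}{2}$, although $(\A,\B)$ is not a distributed spectral pair.
\end{example}

\end{document}
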